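# Sharp resolvent bounds and optimal resonance-free regions on non-trapping asymptotically hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the optimal high-energy bound $O(|\lambda|^{-1})$ for the continued resolvent in every strip, on every non-trapping asymptotically hyperbolic manifold. We then go beyond strips. If the $N$-th derivatives of the metric near conformal infinity grow at most like $e^{\beta N^2}$, there are no high-energy resonances in $\operatorname{Im}\lambda\ge-\nu\log|\operatorname{Re}\lambda|$ for any $\nu<1/(2\beta)$. The constant $1/(2\beta)$ is sharp. For general smooth metrics strips cannot be improved, and the resonance counting function can grow arbitrarily fast.

## 1. Introduction

Let $\overline X$ be a compact connected manifold of dimension $n+1\ge2$, with interior $X$ and boundary $Y$. Let $g$ be an asymptotically hyperbolic metric. Thus, for a boundary defining function $0\le x\le1$,
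$$g=\frac{dx^2+g_x}{x^2}\quad\text{near }Y,$$
where $g_x$ is a family of metrics on $Y$, smooth up to $x=0$. The metric is *even* if $g_x$ is smooth in $x^2$. It is *non-trapping* if every geodesic leaves every compact set in both time directions.

For real $V\in xC^\infty(\overline X)$ put
$$P=\Delta_g+V-\tfrac{n^2}4,\qquad R(\lambda)=(P-\lambda^2)^{-1},\quad \operatorname{Im}\lambda\gg0 .$$
By Mazzeo and Melrose [MM], $R(\lambda)$ continues meromorphically to $\operatorname{Re}\lambda\ne0$. Its poles are the *resonances*. Our $\lambda$ is the $-\sigma$ of [MSV].

### Previous results

Melrose, Sá Barreto and Vasy [MSV] treated perturbations of hyperbolic space supported close to infinity. They proved that every strip $\operatorname{Im}\lambda\ge-\Gamma$ is free of resonances at high energy, and that there
$$\|x^aR(\lambda)x^b\|_{L^2\to H^j}\le C|\lambda|^{j-1+n/2},\qquad a,b>\Gamma .$$
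They expected the optimal power to be $j-1$. The later results are as follows.

* **General non-trapping metrics.** Wang [W1] and Sá Barreto–Wang [SW] obtained all strips, with a polynomial loss. For the real axis see [CV, CH].
* **The optimal power in strips.** Vasy [V] proved it for even metrics. Hora [H] treated metrics even to finite order, in strips limited by that order. Wang [W3] proved it for simply connected manifolds of non-positive curvature with $n\ge2$, and left the general non-trapping case open.
* **Logarithmic regions.** These are known for special ends: see Datchev [D] for a class of manifolds with a cusp and a funnel, and Wang [W2] for a class of analytic metrics on the three-dimensional ball.
* **Counting.** The number of resonances of modulus at most $t$ is $O(t^{n+1})$ for exactly hyperbolic ends (see [B]) and, by Jézéquel [J1], for even metrics with analytic ends.

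### New results

Below, $H^j$ denotes the Sobolev space of $(X,g)$.

**Theorem 1.** *Let $g$ be non-trapping, $\Gamma\ge0$ and $a,b>\Gamma$. There are $C,\lambda_0$ such that the region $|\operatorname{Re}\lambda|\ge\lambda_0$, $\operatorname{Im}\lambda\ge-\Gamma$ contains no resonances, and in it*
$$\|x^aR(\lambda)x^b\|_{L^2\to H^j}+\|x^aR(\lambda)x^b\|_{H^{-j}\to L^2}\le C|\lambda|^{j-1},\qquad j=0,1,2 .$$

The power is optimal. Indeed, for real $\lambda$ and a cutoff $\chi\in C_c^\infty(X)$ supported near $Y$, we have $(P-\lambda^2)(\chi x^{-i\lambda})=O(|\lambda|)$. We do not treat the logarithmically modified endpoint weights that also appear in [MSV].

Define the *index* of a smooth function $\phi$ on a compact coordinate region by
$$\limsup_{N\to\infty}N^{-2}\log(1+\|\phi\|_{C^N}).$$
We say that $(g,V)$ has *index at most $\beta$* if this holds for $V$ and the coefficients of $g_x$ on the sets $[0,x_1]\times\overline U$, for some $x_1>0$ and some finite cover of $Y$ by coordinate balls $U$. Analytic and Gevrey coefficients have index $0$. In the interior only smoothness is required.

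**Theorem 2.** *Let $g$ be non-trapping and let $(g,V)$ have index at most $\beta\in[0,\infty)$. Let $0<\nu<1/(2\beta)$ and $\varepsilon>0$. There are $C,\lambda_0$ such that the region*
$$|\operatorname{Re}\lambda|\ge\lambda_0,\qquad 0\le\gamma:=-\operatorname{Im}\lambda\le\nu\log|\operatorname{Re}\lambda|$$
*contains no resonances, and in it*
$$\|x^cR(\lambda)x^c\|_{L^2\to L^2}\le Ce^{C\gamma}|\lambda|^{-1},\qquad c=(1+\varepsilon)\gamma+\varepsilon .$$
*If $\beta=0$, every $\nu>0$ is allowed.*

Both regions are optimal, already for rotationally symmetric perturbations of hyperbolic space with $V=0$. Call a smooth real function $\psi(r)$ *admissible* if it vanishes for $r\le R_0$, and it and all its derivatives are $O(e^{-Nr})$ for every $N$. Here $R_0$ is any sufficiently large number. On the ball put
$$g^\psi=dr^2+e^{4\psi/n}\sinh^2r\;g_{\mathbb S^n},\qquad x=e^{-r}\text{ for large }r .$$
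This metric is even and agrees with the hyperbolic metric to infinite order at $Y$. If $\psi,\psi',\psi''$ are small, its sectional curvatures are close to $-1$, so it is non-trapping.

**Theorem 3.** *Each of the following holds for some admissible $\psi$ with $\psi,\psi',\psi''$ arbitrarily small.*

*(a) Let $D_j\subset\{\operatorname{Re}\lambda>1,\ \operatorname{Im}\lambda<0\}$ be given nonempty open sets with $\sup_{D_j}\operatorname{Im}\lambda\to-\infty$, and let $n_j$ be given integers. Then $g^\psi$ has at least $n_j$ distinct resonances in $D_j$, for every $j$.*

*(b) Let $\beta\in(0,\infty)$ be given. Then $g^\psi$ has index at most $\beta$ and has resonances $\lambda_j$ with*
$$\operatorname{Re}\lambda_j\to\infty,\qquad \frac{-\operatorname{Im}\lambda_j}{\log\operatorname{Re}\lambda_j}\to\frac1{2\beta}.$$

By (a), no region $\operatorname{Im}\lambda>-F(|\operatorname{Re}\lambda|)$ with $F\to\infty$ is resonance-free at high energy for all smooth non-trapping metrics. Also by (a), the counting function of a smooth even metric can eventually exceed any prescribed increasing function. So the bound of [J1] fails for smooth ends, and no weaker bound replaces it.

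### Method

Outgoing solutions have the form $x^{n/2-i\lambda}v$ with $v$ smooth up to $Y$. An energy estimate bounds $k$ normal derivatives of $v$ by $k$ tangential ones, with constant $C^k$. Hence the solution has relative size $(C\epsilon)^k$ within distance $\epsilon$ of the incoming directions at infinity. Propagation from there costs only $C^k\epsilon^{-(1-\delta)k}$, so the estimate closes.

Gaining positivity by differentiating the equation is the red-shift mechanism of [V, Wa], where the differentiation is in $x^2$. Escape functions of logarithmic strength come from [Ma, SZ]. Theorem 3 is motivated by Froese's work [F] on super-exponentially decaying potentials. A threshold at derivative growth $e^{N^2}$ also occurs for Anosov flows [J2].

## 2. The main estimate

We use two fixed-frequency facts from [MM, G] (see [JS] for the potential). Both hold in $\operatorname{Re}\lambda\neq0$.

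* **(F1)** For $c>0$, $x^cR(\lambda)x^c$ is a meromorphic family of bounded operators on $L^2$ in $\operatorname{Im}\lambda>-c$.
* **(F2)** For $f\in C_c^\infty(X)$, $x^{i\lambda-n/2}R(\lambda)f$ is meromorphic with values in $C^\infty(\overline X)$.

At a resonance, a leading Laurent coefficient in (F2) gives a nonzero $u\in x^{n/2-i\lambda}C^\infty(\overline X)$ with $(P-\lambda^2)u=0$. Since $R(-\bar\lambda)=R(\lambda)^*$, we may take $\operatorname{Re}\lambda>0$. Write
$$\lambda=h^{-1}-i\gamma,\qquad r=-\log x,\qquad \theta=x\partial_x=-\partial_r .$$

Fix a small $x_0$ such that the normal form of $g$ holds for $x\le100x_0$. Let $dy$ be the volume form of $g_0$ and $J=(\det g_x/\det g_0)^{1/4}$. On the collar we identify $u$ with $x^{-n/2}Ju$. This is an isometry into $L^2(\mathbb R_r\times Y,dr\,dy)$, and it gives
$$P=-\theta^2+xA(x),\qquad A=xL+W. \tag{1}$$
Here $L(x)=-\operatorname{div}_{dy}\circ\nabla^{g_x}$ is symmetric and non-negative on $L^2(Y)$. The function $W$ is real and smooth up to $x=0$, and is given by
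$$xW=V+J^{-1}(\theta^2-n\theta-x^2L)J .$$

Put $\Delta_0=L(0)$. Let $M_l$ be the largest $C^l$ norm of a coefficient of $A$ or $\Delta_0$ on the sets $[0,x_0]\times\overline U$, for a fixed finite cover of $Y$ by coordinate balls.

**Proposition 4.** *Let $g$ be non-trapping. Fix $\delta\in(0,\frac12)$ and $K,C_0>0$. There are $C,h_0>0$ with the following property. Suppose that $0<h\le h_0$, that $k$ is an integer with $4/\delta\le k\le K\log(1/h)$, and that*
$$M_l\le C_0h^{-(1-\delta)l}\qquad(0\le l\le k+3). \tag{2}$$
*Put $a=(1-\delta)k/2$ and $b=(1+\delta)k/2$. If $|\gamma|\le(1-\delta)a$, then $\lambda=h^{-1}-i\gamma$ is not a resonance, and*
$$\|x^aR(\lambda)x^b\|_{L^2\to L^2}\le C^kh .$$

**Proof of Theorem 1.** For the $L^2$ bound it suffices to treat two equal exponents $c>\Gamma$. Put $\mu=(1+\delta)/(1-\delta)^2$. Choose $\delta$ and $\gamma_0\in(0,1)$ so small that $\mu(\Gamma+\gamma_0)\le c$. Fix $k\ge4/\delta$ with $\Gamma':=(1-\delta)^2k/2\ge\Gamma+1$.

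For fixed $k$, (2) holds with $C_0=M_{k+3}$. Proposition 4 therefore gives a resonance-free half-strip
$$\operatorname{Re}\lambda\ge\lambda_0,\qquad -\gamma_0\le\gamma\le\Gamma',$$
on which $\|x^{\mu\Gamma'}R(\lambda)x^{\mu\Gamma'}\|\le C/|\lambda|$.

We improve the weights by complex interpolation. Let $z=\mu(\gamma_0+i\lambda)$, so $\operatorname{Re}z=\mu(\gamma_0+\gamma)$. For $f_1,f_2\in C_c^\infty(X)$, the function $\lambda\langle x^zR(\lambda)x^zf_1,f_2\rangle$ is holomorphic and bounded on the half-strip. On the boundary it is at most $C\|f_1\|\|f_2\|$:

* for $\gamma=-\gamma_0$, by the spectral theorem;
* for $\gamma=\Gamma'$, by the bound just obtained;
* on the vertical side, by the spectral theorem if $\gamma\le-\gamma_0/2$, and otherwise by (F1) and compactness, since then $\operatorname{Re}z\ge\max(\gamma,0)+\gamma_0/2$.

The Phragmén–Lindelöf principle gives $\|x^cR(\lambda)x^c\|\le C/|\lambda|$ for $-\gamma_0\le\gamma\le\Gamma$. For $\gamma\le-\gamma_0$ this follows from the spectral theorem.

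Now let $a,b$ be as in Theorem 1 and $w=x^aR(\lambda)x^bf$. Then $x^aPx^{-a}w=\lambda^2w+x^{a+b}f$. Uniform elliptic regularity gives $\|w\|_{H^2}\le C|\lambda|\|f\|$. Interpolation gives $j=1$. The bounds on $H^{-j}$ follow because $R(\lambda)$ equals its transpose. ∎

**Proof of Theorem 2.** Functions of index at most $\beta$ are closed under differentiation, products, and composition with analytic functions. Indeed, $N^2$ is superadditive, and the combinatorial factors in the Leibniz and Faà di Bruno formulas are $e^{O(N\log N)}$. Division by $x$ of a function vanishing at $x=0$ also preserves the class. Thus $M_l\le C_0e^{\beta'l^2}$ for any $\beta'>\beta$, with $C_0$ depending on $\beta'$.

Choose $\beta'$ and $\delta$ with $2\beta'\nu<(1-\delta)^3$ and $\mu<1+\varepsilon$. Let $k$ be the least integer with
$$k\ge\max\big(4/\delta,\ 2\gamma(1-\delta)^{-2}\big).$$
For $0\le\gamma\le\nu\log(1/h)$ and small $h$ we have $\beta'(k+3)\le(1-\delta)\log(1/h)$. So (2) holds, and Proposition 4 applies with $K=1/\beta'$.

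Since $a\le b\le\mu\gamma+C$, this proves the theorem for $\gamma$ above a fixed constant. For the remaining $\gamma$, apply Theorem 1 on finitely many intervals of length $\varepsilon/2$. ∎

**Conventions for Sections 3–5.** We assume the hypotheses of Proposition 4. Constants $C$ are independent of $h,k,\gamma$, and of a small parameter $\epsilon$ introduced in Section 5. Dependence on $\epsilon$ is shown by a subscript, and $h$ is small depending on $\epsilon$. We use repeatedly that $k^Nh^\kappa\to0$ and $(1+h^\kappa)^k\to1$ for fixed $N,\kappa>0$.

## 3. Tangential conjugation

Let $\Lambda=(1+h^2\Delta_0)^{1/2}$ and $\kappa=\delta/8$. For fixed $k$ the next lemma is immediate from the semiclassical calculus on $Y$. Its content is the uniformity in $k$.

**Lemma 5.** *For integers $p,l\ge0$ with $p+l\le k$, uniformly in $x\in[0,x_0]$,*
$$\|h^{l+1}\Lambda^{-p-2}(\partial_x^lA)\Lambda^p\|\le Ch^{\kappa(l-1)}\qquad(l\ge1), \tag{3}$$
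$$\|h(\Lambda^{-p}A\Lambda^p-A)\Lambda^{-1}\|\le Cp . \tag{4}$$

**Proof.** Take $U'\Subset U$ still covering $Y$. We first show that
$$\|(h\partial_y)^\alpha u\|_{L^2(U')}\le C^{j+1}\|\Lambda^ju\|,\qquad|\alpha|\le j\le k+3. \tag{5}$$
Let $|u|_j$ be the largest $L^2$ norm of $(h\partial_y)^\alpha u$, $|\alpha|\le j$, on the $(k+4-j)h$-neighbourhood of $U'$. By (2), $[(h\partial_y)^\alpha,\Lambda^2]$ is a combination of semiclassical derivatives of order at most $j+1$, whose coefficients have total size at most $C(1+h^\delta)^j\le C$. The interior elliptic estimate at scale $h$, applied to $(h\partial_y)^\alpha u$, gives
$$|u|_{j+2}\le C\big(|\Lambda^2u|_j+|u|_{j+1}\big).$$
Now (5) follows by induction from $j=0,1$.

Write $\operatorname{ad}T=[T,\Delta_0]$ and $D_{m,l}=h^{2m+l+2}\operatorname{ad}^m(\partial_x^lA)$. Suppose $m+l\ge1$ and $2m+l\le k+1$. We claim that
$$\|\Lambda^{-t}D_{m,l}\Lambda^{-t'}\|\le Ch^{1+\kappa(m+l-1)}\qquad\text{if }t,t'\ge0,\ t+t'\ge m+2. \tag{6}$$
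In a chart,
$$D_{m,l}=\sum_{|\alpha|\le m+2}h^{d}c_\alpha(h\partial_y)^\alpha,\qquad d=2m+l+2-|\alpha|\ge m+l .$$
By the Leibniz rule, $c_\alpha$ is a sum of at most $(Ck)^{2m+2}$ products of $m+1$ differentiated coefficients, with at most $d$ derivatives in total. So (2) gives $h^d|c_\alpha|\le((Ck)^4h^\delta)^{m+l}$. With (5), we obtain
$$\|D_{m,l}\Lambda^{-m-2}\|\le h^{\delta(m+l)/4}.$$
If $m+l\ge8/\delta$, this gives (6) for $t=0$. If $m+l<8/\delta$, the $c_\alpha$ are bounded and the norm is $O(h^{m+l})$, which also suffices. Since $D_{m,l}$ is symmetric or antisymmetric, duality and interpolation give (6) in general.

Write $p=2q-\iota$ with $\iota\in\{0,1\}$. Iterating $\Lambda^{-2}T\Lambda^2=T+h^2\Lambda^{-2}\operatorname{ad}T$ gives
$$\Lambda^{-p}D_{0,l}\Lambda^p=\sum_{m=0}^q\binom qm\Lambda^{\iota-2m}D_{m,l}\Lambda^{-\iota}.$$
For (3), multiply on the left by $h^{-1}\Lambda^{-2}$ and use (6).

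For (4), take $l=0$ and multiply on the right by $h^{-1}\Lambda^{-1}$. By (6), the terms with $m\ge1$ contribute at most $Cq(1+h^\kappa)^q$. The term $m=0$ is $hA\Lambda^{-1}$ if $\iota=0$. If $\iota=1$, it differs from this by $h[\Lambda,A]\Lambda^{-2}$, which is $O(1)$ by the semiclassical calculus. ∎

## 4. Normal derivatives of outgoing solutions

Let $u\in x^{n/2-i\lambda}C^\infty(\overline X)$ solve
$$(P-\lambda^2)u=x^bf,\qquad f\in C_c^\infty(X).$$
Put $w=x^au$ and $s=a-\gamma$. Then $s\ge\delta a\ge1$, so $w$ lies in every $H^j$. With $P_c=h^2x^c(P-\lambda^2)x^{-c}$ we have $P_aw=h^2x^kf$. Define
$$\|f\|_*=\|f\|+\max_{l<k}\|(h\theta)^lf\|_{L^2(x\le x_0)},\qquad \mathcal D=\|w\|+h\|f\|_* .$$
Elliptic regularity gives $\|h\nabla w\|\le C\mathcal D$.

On the collar, $w$ is identified with $x^{a-i\lambda}v$, where $v$ is smooth up to $x=0$. By (1),
$$(\theta+1-2i\lambda)\partial_xv=Av-x^{i\lambda-1+b}f. \tag{7}$$
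Let $I=[0,x_0]$, $I'=[0,x_0/2]$ and $I''=[x_0/2,x_0]$. Put
$$\|z\|_I^2=\int_I\|z(x)\|_{L^2(Y)}^2\,x^{2s-1}dx,\qquad v_j=\Lambda^{-j}(h\partial_x)^jv,\qquad N_j=\max_{l\le j}\|v_l\|_I .$$
Define the norms on $I'$ and $I''$ in the same way, and let $N_j''$ be the maximum on $I''$. Then $N_0+N_1''\le C\mathcal D$.

**Lemma 6.** $N_k\le C^k\mathcal D$.

**Proof.** For $1\le j\le k$, apply $h^j\Lambda^{-j}\partial_x^{j-1}$ to (7):
$$(\theta+j-2i\lambda)v_j=\sum_{l=0}^{j-1}\binom{j-1}{l}h^{l+1}\Lambda^{-j}(\partial_x^lA)\Lambda^{j-1-l}v_{j-1-l}-F_j ,$$
where
$$F_j=h\Lambda^{-j}x^{i\lambda+b-j}\prod_{l=1}^{j-1}h(\theta+i\lambda+b-l)f .$$
Since $x^s|x^{i\lambda+b-j}|=x^{k-j}\le1$, we have $\|F_j\|_I\le3^kh\|f\|_*$. Use (4) for $l=0$ and (3) for $l\ge1$. This gives
$$(\theta+j-2i\lambda)v_j=hxL\Lambda^{-1}v_{j-1}+E_j,\qquad\|E_j\|_I\le CjN_{j-1}+3^k\mathcal D. \tag{8}$$
The same bound holds on $I''$, with $N''_{j-1}$ in place of $N_{j-1}$.

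*Step 1: the outer interval.* We have $\theta v_j=h^{-1}x\Lambda v_{j+1}$. Multiplying (8) by $hx^{-1}\Lambda^{-1}$ therefore gives $N''_{j+1}\le CN''_j+3^k\mathcal D$. Hence
$$N_k''\le C^k\mathcal D. \tag{9}$$

*Step 2: the energy estimate.* Let $2a\le j\le k$, and put $z=h\Lambda^{-1}v_{j-1}$. Then $\partial_xz=v_j$ and $\|z\|_{H^1(Y)}\le C\|v_{j-1}\|_{L^2(Y)}$. Take a non-increasing cutoff $\chi$ equal to $1$ on $I'$ and to $0$ near $x_0$. Set $\mathcal E=\|\chi^{1/2}v_j\|_I$.

Pair (8) with $\chi v_j$ and take real parts. There are no boundary terms at $x=0$, because $v$ is smooth and $s>0$. The left side is at least
$$(j-2\gamma-s)\mathcal E^2=(j-a-\gamma)\mathcal E^2\ge\tfrac12\delta j\,\mathcal E^2 .$$
The first term on the right is
$$\operatorname{Re}\int\langle Lz,\partial_xz\rangle\chi x^{2s}dx=-\frac12\int\Big((\chi x^{2s})'\langle Lz,z\rangle+\chi x^{2s}\langle(\partial_xL)z,z\rangle\Big)dx\le CN_{j-1}^2 .$$
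The constant does not depend on $s$: the term in which $x^{2s}$ is differentiated is non-positive, since $L\ge0$.

It follows that $\mathcal E\le CN_{j-1}+C^k\mathcal D$. With (9), $N_j\le CN_{j-1}+C^k\mathcal D$. Iterating and using (9) again,
$$N_k\le C^k\Big(\mathcal D+\max_{l<2a}\|v_l\|_{I'}\Big). \tag{10}$$

*Step 3: interpolation.* We need an inequality of Gorny–Cartan type. For scalar functions $z$, $l<k$ and $0<kt\le x_0/2$,
$$t^l\|z^{(l)}\|_{I'}\le(4e)^k\big(\|z\|_I+t^k\|z^{(k)}\|_I\big). \tag{11}$$
To prove it, let $p_x$ be the Taylor polynomial of $z$ at $x$ of degree $k-1$, and let $\nabla_t$ be the forward difference with step $t$. On polynomials $t\partial=\log(1+\nabla_t)$, so
$$t^lz^{(l)}(x)=\sum_{m<k}c_{lm}(\nabla_t^mp_x)(x).$$
The $c_{lm}$ are the Taylor coefficients of $\log^l(1+\zeta)$. Cauchy's estimate on $|\zeta|=\frac12$ gives $|c_{lm}|\le2^m$.

The weight $x^{2s-1}$ is increasing, so $\|z(\cdot+t')\|_{I'}\le\|z\|_I$ for $0\le t'\le x_0/2$. By Taylor's formula, for $0\le m<k$ the function $x\mapsto p_x(x+mt)$ has $I'$-norm at most
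$$\|z\|_I+\frac{(kt)^k}{k!}\|z^{(k)}\|_I .$$
Expanding the differences proves (11).

Apply (11) to each component of $v$ in an eigenbasis of $\Lambda$, with $t=\eta h/\Lambda$ and $\eta\in(0,1)$. We get
$$\eta^l\|v_l\|_{I'}\le(4e)^k(N_0+\eta^kN_k).$$
For $l<2a$ we have $k-l\ge\delta k$. So (10) gives
$$N_k\le(C/\eta)^k\mathcal D+(C\eta^\delta)^kN_k .$$
Fix $\eta$ with $C\eta^\delta\le\frac12$. Since $N_k$ is finite, the lemma follows. ∎

## 5. Proof of Proposition 4

The manifold $(X,g)$ has bounded geometry, and $dr$ is bounded with all its covariant derivatives. We use the semiclassical calculus [Z] with symbol estimates uniform in normal coordinates, patched as in [Sh]. We choose the quantization $\operatorname{Op}$ so that real symbols give symmetric operators and kernels are supported within distance $1$ of the diagonal.

We need the composition formula, Gårding's inequality, and the bound $\|\operatorname{Op}(q)\|\le\sup|q|+o(1)$. All symbols used below range over bounded sets independent of $k$.

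For a covector $\zeta$ put $\xi=\langle dr,\zeta\rangle_g$. On the collar let $\zeta_Y$ be its tangential part. Let $\Sigma=\{|\zeta|_g=1\}$.

### 5.1 The incoming region

**Lemma 7.** *Let $Q$ be $hD_r$, $hD_r+1$ or $x^2\Lambda^2$, acting on $L^2(\mathbb R_r\times Y)$, with principal symbol $q$. Let $c>0$. Let $\omega$ be a symbol supported where $x\le2x_0$, $|\zeta|_g\le C$ and $|q|\le c/3$. Then $\operatorname{Op}(\omega)\mathbf 1_{|Q|\ge c}=O(h^\infty)$ on $L^2$.*

**Proof.** Put $\Pi=\mathbf 1_{|Q|\ge c}$. Choose a symbol $\tilde q$ with $|\tilde q|\le c/2$ that equals $q$ near $\operatorname{supp}\omega$. Then
$$\operatorname{Op}(\omega)Q=\operatorname{Op}(\tilde q)\operatorname{Op}(\omega)+h\operatorname{Op}(\omega_1)+O(h^\infty),$$
with $\operatorname{supp}\omega_1\subset\operatorname{supp}\omega$. Hence
$$\|\operatorname{Op}(\omega)\Pi\|\le c^{-1}\|\operatorname{Op}(\omega)Q\Pi\|\le\tfrac23\|\operatorname{Op}(\omega)\Pi\|+c^{-1}h\|\operatorname{Op}(\omega_1)\Pi\|+O(h^\infty).$$
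Absorb the first term on the right, and repeat the argument with $\omega_1$. ∎

Let $0<\epsilon<x_0/10$. Choose a symbol $0\le\omega\le1$ supported in
$$\{x^2(1+|\zeta_Y|_{g_0}^2)\le3\epsilon^2,\ \ |\xi+1|\le\tfrac13\}$$
and equal to $1$ on $\Sigma\cap\{x\le x_0,\ \xi<0,\ \varrho\le\epsilon\}$, where $\varrho^2=x^2+1-\xi^2$. This is possible because $g_x$ is close to $g_0$. Put $B=\operatorname{Op}(\omega)$.

**Lemma 8.** $\|Bw\|\le(C\epsilon)^k\mathcal D+O_\epsilon(h^\infty)\|w\|$.

**Proof.** Choose $0\le\varphi\le1$ equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$, with $|\varphi^{(l)}|\le(Ck)^l$ for $l\le k$. Such a function is obtained by convolving a step function with $k$ mollifiers of width comparable to $1/k$.

Put $w^\flat=\varphi(x\Lambda/\epsilon)w$, extended by zero to the cylinder. Apply Lemma 7 with $Q=x^2\Lambda^2$, $c=9\epsilon^2$, and then with $Q=hD_r+1$, $c=1$. We get
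$$\|Bw\|\le2\|\mathbf 1_{hD_r\le0}\,w^\flat\|+O_\epsilon(h^\infty)\|w\| .$$

The Fourier multiplier $h(\theta+i\lambda-a-l)$ has symbol $i(1-\xi)+h(\gamma-a-l)$. Its modulus is at least $1$ for $\xi\le0$. By Plancherel's theorem and the identity $\prod_{l=0}^{k-1}(\theta-l)=x^k\partial_x^k$,
$$\|\mathbf 1_{hD_r\le0}\,w^\flat\|\le\Big\|\prod_{l=0}^{k-1}h(\theta+i\lambda-a-l)w^\flat\Big\|=\big\|x^k(h\partial_x)^k\big(\varphi(x\Lambda/\epsilon)v\big)\big\|_I .$$
The function in the last norm equals
$$(x\Lambda)^k\sum_{l=0}^k\binom kl(h/\epsilon)^l\varphi^{(l)}(x\Lambda/\epsilon)\,v_{k-l}.$$
Its norm is at most $(4\epsilon)^k(1+Ckh/\epsilon)^kN_k$. Now apply Lemma 6. ∎

### 5.2 Propagation

Let $\phi_t$ be the unit-speed geodesic flow on $\Sigma$. A dot denotes the derivative along $\frac12H_{|\zeta|^2}$, which generates $\phi_t$.

**Lemma 9.** *There is a real symbol $G$, depending on $\epsilon$ and supported in $|\zeta|\le2$, such that*
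$$-C\le G\le2\log(1/\epsilon)+C,\qquad \xi-\dot G+C_1\omega^2\ge1-\delta/2\ \text{ on }\Sigma,$$
*where $C_1=\sup_\Sigma|1-\xi|$.*

**Proof.** On $\Sigma\cap\{x\le x_0\}$, Hamilton's equations give
$$\dot x=-\xi x,\qquad\dot\xi=(1+O(x))(1-\xi^2)\ge\tfrac12(1-\xi^2),$$
since $x_0$ is small. So a geodesic that leaves $\{x\ge x_0\}$ never returns. By non-trapping and compactness, the time spent in that set is uniformly bounded.

A geodesic meets $\{x<x_0\}$ in at most two intervals. On each, $\xi$ is non-decreasing and $\int(1-\xi^2)\,dt\le4$. Thus $|\xi|\le\frac12$ only for a bounded time, and therefore $\int x\,dt\le C$.

Put $\Theta=(1-\xi)(1-\omega^2)$. The part of a geodesic where $x\ge x_0$ or $\xi\ge-\frac12$ contributes at most $C$ to $\int|\Theta|\,dt$. The rest is at most one interval. On it,
$$\frac d{dt}\log\varrho=1-(1+\xi)+O(x),\qquad\int\big((1+\xi)+x\big)dt\le C .$$
Since $\varrho\le2$, the portion of this interval where $\varrho\ge\epsilon$ has length at most $\log(1/\epsilon)+C$. There $0\le\Theta\le2$, and on the remaining portion $\Theta=0$. Hence, along every geodesic,
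$$\int_{\mathbb R}|\Theta|\,dt\le2\log(1/\epsilon)+C,\qquad\int_{\mathbb R}\max(-\Theta,0)\,dt\le C .$$

On $\Sigma$ define
$$G=\int_0^T(1-t/T)\,\Theta\circ\phi_t\,dt .$$
It has the stated bounds. For $T$ large depending on $\epsilon$,
$$\dot G=-\Theta+\frac1T\int_0^T\Theta\circ\phi_t\,dt\le-\Theta+\delta/2 .$$
Since $\xi+\Theta=1-(1-\xi)\omega^2$, the required inequality follows. By bounded geometry, all derivatives of $G$ are bounded. Extend $G$ homogeneously of degree zero and cut off in $|\zeta|$. ∎

**Lemma 10.** *For every $w\in H^2$,*
$$\|w\|\le C^k\epsilon^{-2a}\big(h^{-1}\|P_aw\|+\|Bw\|\big).$$

**Proof.** Let $H=h^2\Delta_g-1$ and $\Xi=\frac hi(\nabla r\cdot\nabla+\frac12\operatorname{div}\nabla r)$. The operator $\Xi$ is symmetric, with symbol $\xi$. Direct computation gives
$$P_a=H-2ih(a\Xi-\gamma)+h^2\big(V-\tfrac{n^2}4+\gamma^2-a^2|dr|^2\big). \tag{12}$$
Put $\hat G=\operatorname{Op}(G)$ and
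$$\tilde P=e^{a\hat G}(P_a-2ihaC_1B^2)e^{-a\hat G}.$$
Gårding's inequality and Lemma 9 give
$$\|e^{a\hat G}\|\,\|e^{-a\hat G}\|\le C^k\epsilon^{-2a}\le h^{-C_\epsilon}. \tag{13}$$

Expand the conjugation by Taylor's formula. The $N$-fold commutator with $\hat G$ is $O_{\epsilon,N}(h^N)$ on $L^2$, so the remainder of order $N$ is $O_{\epsilon,N}((ha)^Nh^{-C_\epsilon})$. Taking $N$ large and fixed, we obtain
$$\tilde P=H-2iha\mathcal Q+O_\epsilon(h^2a^2)_{L^2\to L^2},\qquad\mathcal Q=\Xi-\gamma/a-\operatorname{Op}(\dot G)+C_1B^2 .$$

Since $\gamma/a\le1-\delta$, the principal symbol of $\mathcal Q$ is at least $\delta/2$ on $\Sigma$. Adding $C_\epsilon(|\zeta|^2-1)^2$ makes it at least $\delta/3$ everywhere and elliptic at fibre infinity. Gårding's inequality gives, for $z\in H^2$,
$$\tfrac\delta4\|z\|^2\le\langle\mathcal Qz,z\rangle+C_\epsilon\|Hz\|^2 .$$
Moreover,
$$-\operatorname{Im}\langle\tilde Pz,z\rangle=2ha\langle\mathcal Qz,z\rangle+O_\epsilon(h^2a^2)\|z\|^2,\qquad\|Hz\|\le2\|\tilde Pz\|+C_\epsilon ha\|z\| .$$
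Therefore
$$\tfrac\delta4\|z\|^2\le(2ha)^{-1}\|\tilde Pz\|\|z\|+C_\epsilon\|\tilde Pz\|^2+C_\epsilon ha\|z\|^2 .$$
As $ha\to0$, this yields $\|z\|\le C(ha)^{-1}\|\tilde Pz\|$ for small $h$, with $C$ independent of $\epsilon$. Take $z=e^{a\hat G}w$ and use (13). ∎

### 5.3 Conclusion

Combine Lemmas 8 and 10. Since $k-2a=\delta k$ and $C^k\epsilon^{-2a}\le h^{-C_\epsilon}$,
$$\|w\|\le(C/\epsilon)^kh\|f\|+(C\epsilon^\delta)^k\big(\|w\|+h\|f\|_*\big)+O_\epsilon(h^\infty)\|w\| .$$
Now fix $\epsilon$ with $C\epsilon^\delta\le\frac12$. For small $h$ we get
$$\|x^au\|\le C^kh\|f\|_* . \tag{14}$$
Taking $f=0$ shows that $\lambda$ is not a resonance. By (F1), $\mathcal R=x^aR(\lambda)x^b$ is bounded. By (F2) and (14), $\|\mathcal Rf\|\le C^kh\|f\|_*$ for $f\in C_c^\infty(X)$.

It remains to replace $\|f\|_*$ by $\|f\|$. Take $0\le\chi(x)\le1$ equal to $1$ for $x\le x_0$ and supported in $x\le2x_0$. Put
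$$S=1-\chi\mathbf 1_{|hD_r|\ge6}\,\chi .$$
For $x\le x_0$ we have $Sf=\mathbf 1_{|hD_r|<6}\,\chi f$, so $\|Sf\|_*\le C^k\|f\|$. If $f\in C_c^\infty(X)$, then $Sf$ is smooth, and cutting it off at large $r$ approximates it in $\|\cdot\|_*$. Hence $\|\mathcal RS\|\le C^kh$.

Let $\omega_0(|\zeta|)$ be a real cutoff equal to $1$ for $|\zeta|\le\frac32$ and to $0$ for $|\zeta|\ge2$. The adjoint of Lemma 7 gives $(1-S)\operatorname{Op}(\omega_0)=O(h)$. Put
$$E=\operatorname{Op}\big((1-\omega_0)/(|\zeta|^2-1)\big).$$
By (12), with $-b$ in place of $a$,
$$1=P_{-b}E+S\operatorname{Op}(\omega_0)+O(hk)_{L^2\to L^2}.$$
By analytic continuation, $\mathcal RP_{-b}=h^2x^k$ on $H^2$. Thus
$$\|\mathcal R\|\le Ch^2+C^kh+Chk\|\mathcal R\| .$$
Absorbing the last term proves Proposition 4. ∎

## 6. Proof of Theorem 3

We add to $\psi$ a sequence of small, distant bumps. Each bump creates new resonances while preserving the earlier ones.

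### 6.1 The radial equation

For radial $u$, put $U=e^\psi(\sinh r)^{n/2}u$. The equation $(P-\lambda^2)u=0$ becomes
$$-U''+\Big(\frac{n(n-2)}{4\sinh^2r}+q_\psi\Big)U=\lambda^2U,\qquad q_\psi=\psi''+n\coth r\,\psi'+(\psi')^2 . \tag{15}$$
From now on $U$ is the solution for which $u$ is smooth and $u(0)=1$. It is entire in $\lambda$.

For $\psi=0$ and $\operatorname{Re}\lambda>1$, there are solutions $f_\pm=e^{\pm i\lambda r}\sum_{m\ge0}a_m^\pm e^{-2mr}$, where $a_0^\pm=1$ and
$$4m(m\mp i\lambda)a_m^\pm=n(n-2)\sum_{l=1}^ml\,a^\pm_{m-l}.$$
Since $|m\mp i\lambda|\ge1$, we have $|a_m^\pm|\le C^m$. So, uniformly for $\operatorname{Re}\lambda>1$ and $r\ge R_0$,
$$f_\pm=e^{\pm i\lambda r}(1+O(e^{-2r})),\qquad f_\pm'=\pm i\lambda e^{\pm i\lambda r}(1+O(e^{-2r})). \tag{16}$$

Write $(U,U')=c_+(f_+,f_+')+c_-(f_-,f_-')$. Variation of constants gives
$$c_\pm'=\pm\frac{q_\psi f_\mp}{2i\lambda}(c_+f_++c_-f_-). \tag{17}$$
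The coefficients of this system are $O(|q_\psi|e^{2|\operatorname{Im}\lambda|r})$. For admissible $\psi$, the limits $J_\psi^\pm(\lambda)=c_\pm(\infty)$ therefore exist and are holomorphic in $\operatorname{Re}\lambda>1$.

Gronwall's inequality also gives the following continuity property. If $\psi$ converges in the norm $\max_{l\le2}\sup e^{2\Gamma r}|\psi^{(l)}|$, then $J^\pm_\psi$ converges locally uniformly in $|\operatorname{Im}\lambda|<\Gamma$.

Since $P$ has no non-real eigenvalues, $J_\psi^-\ne0$ for $\operatorname{Im}\lambda>0$, and $J_\psi^+\ne0$ for $\operatorname{Im}\lambda<0$.

**Every zero of $J_\psi^-$ is a resonance.** To see this, solve (17) from infinity with data $(c_+,c_-)=(1,0)$. This gives a nonzero solution $F$ of (15), holomorphic in $\lambda$ and decaying when $\operatorname{Im}\lambda>0$. The kernel of the resolvent on radial functions is
$$-\frac{U(\min(r,r'))\,F(\max(r,r'))}{2i\lambda J_\psi^-(\lambda)},$$
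first for $\operatorname{Im}\lambda>0$ and then by continuation. Its numerator never vanishes identically, so each zero of $J^-_\psi$ is a pole.

Now let $\psi$ be supported in $[R_0,R]$. For $\lambda=\tau-i\gamma$ with $\tau>1$ and $\gamma>0$, put $\rho(\lambda)=J^-_\psi/J^+_\psi$. We claim that
$$|\rho(\lambda)|\le Ce^{2\gamma R}\qquad\text{if }\gamma/\tau\text{ is sufficiently small.} \tag{18}$$
By (15), $\operatorname{Im}(U'\bar U)(R)=2\tau\gamma\int_0^R|U|^2>0$. Put $p_\pm=J_\psi^\pm f_\pm(R)$. By (16),
$$\tau^{-1}\operatorname{Im}(U'\bar U)(R)=|p_+|^2-|p_-|^2+O(\gamma/\tau+e^{-2R})\big(|p_+|^2+|p_-|^2\big).$$
As $R_0$ is large, this gives $|p_-|\le2|p_+|$, which is (18).

### 6.2 Adding one bump

Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$, $\int\chi=1$ and $|\chi^{(l)}|\le C^{l+1}l!^2$. Let $\psi$ be supported in $[R_0,R]$. Let $\lambda_*=\tau-i\gamma$ with $\tau>1$, $\gamma>0$ and $\rho_*:=\rho(\lambda_*)\ne0$. For $\ell\ge R$ and $c\in\mathbb C$ put
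$$\psi_{\ell,c}(r)=2\chi(r-\ell)\operatorname{Re}\Big(\frac{c\,\rho_*}{n-2i\lambda_*}e^{-2i\lambda_*r}\Big),\qquad\sigma=|\rho_*|e^{-2\gamma\ell}.$$
For bounded $c$,
$$|\partial_r^l\psi_{\ell,c}|\le C_l|\lambda_*|^{l-1}|\rho_*|e^{-2\gamma r}. \tag{19}$$

**Lemma 11.** *There are $\sigma_0,C_2>0$, depending only on $n$ and $\chi$, with the following property. If $\sigma+e^{-2\ell}\le\sigma_0$, there is $c=c(\ell)$ with $|c|\le C_2$ and*
$$J^-_{\psi+\psi_{\ell,c}}(\lambda_*)=0 .$$
*For fixed $\psi$ and $\lambda_*$, the number of distinct zeros of $J^-_{\psi+\psi_{\ell,c(\ell)}}$ in any given neighbourhood of $\lambda_*$ tends to infinity as $\ell\to\infty$.*

**Proof.** Let
$$\vartheta_0=\sup_{\tau\ge1}\Big|\int\chi(t)e^{4i\tau t}dt\Big|<1,\qquad C_2=\frac2{1-\vartheta_0},$$
and let $|c|\le C_2$. Take $\lambda=\lambda_*+z/\ell$. If $z=0$, the constants below depend only on $n$ and $\chi$. Otherwise we fix $\psi$, $\lambda_*$ and a bound on $z$, and take $\ell$ large.

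On $[\ell,\ell+1]$ let $q=q_{\psi_{\ell,c}}$. By (19),
$$|q|\le C|\lambda\rho_*|e^{-2\gamma r},\qquad|q-\psi_{\ell,c}''-n\psi_{\ell,c}'|\le C(\sigma+e^{-2\ell})|\rho_*|e^{-2\gamma r}.$$
For the perturbed equation put $y_\pm=c_\pm/J^\pm_\psi(\lambda)$, so that $y_\pm(\ell)=1$. By (16) and (17),
$$y_+'=O(\sigma)(|y_+|+|y_-|),\qquad y_-'=-\frac{qf_+^2}{2i\lambda\rho(\lambda)}\,y_++O(\sigma)|y_-| .$$
The displayed coefficient of $y_+$ is bounded. So $y_\pm$ are bounded and $y_+=1+O(\sigma)$. Integrating the second equation, and then integrating by parts,
$$\frac{J^-_{\psi+\psi_{\ell,c}}(\lambda)}{J^-_\psi(\lambda)}=1+\frac{n-2i\lambda}{\rho(\lambda)}\int\psi_{\ell,c}\,e^{2i\lambda r}dr+O(\sigma+e^{-2\ell}). \tag{20}$$

At $\lambda=\lambda_*$, the right side equals $1+c+\vartheta\bar c+E(c)$. Here $|\vartheta|\le\vartheta_0$, and $E$ is continuous with $E=O(\sigma+e^{-2\ell})$. The real-linear map $Tc=c+\vartheta\bar c$ has an inverse of norm at most $1/(1-\vartheta_0)$. For small $\sigma_0$, the map $c\mapsto T^{-1}(-1-E(c))$ therefore preserves the disc $|c|\le C_2$. Brouwer's theorem gives a fixed point $c(\ell)$, as required.

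Now fix $\psi,\lambda_*$ and let $\ell\to\infty$. Then $Tc(\ell)\to-1$. On the support of the bump, $e^{2i\lambda r}=e^{2i\lambda_*r}e^{2iz}(1+O(1/\ell))$. Hence the ratio (20), with $c=c(\ell)$, converges to $1-e^{2iz}$ locally uniformly in $z$. This function has infinitely many zeros, so Hurwitz's theorem gives the last assertion. ∎

### 6.3 Infinitely many bumps

We construct compactly supported functions $\psi_0=0,\psi_1,\psi_2,\dots$, numbers $0=\Gamma_0<\Gamma_1<\cdots$ tending to infinity, and tolerances $\eta_j>0$. Write
$$\|\psi\|_{(j)}=\max_{l\le j+2}\sup_re^{2\Gamma_jr}|\psi^{(l)}(r)| .$$
Let $\eta_0$ be the prescribed bound on $\psi,\psi',\psi''$. At step $j$ we add a bump to $\psi_{j-1}$ so that
$$\|\psi_j-\psi_{j-1}\|_{(j-1)}\le2^{-j}\min_{m<j}\eta_m \tag{21}$$
and $J^-_{\psi_j}$ has the desired zeros in an open subset of $\{|\operatorname{Im}\lambda|<\Gamma_j\}$.

By the continuity property and Rouché's theorem, we can then choose $\eta_j$ so that these zeros persist in that open set whenever $\|\psi-\psi_j\|_{(j)}\le\eta_j$. By (21), $\psi=\lim\psi_j$ is admissible and satisfies this inequality for every $j\ge0$. It remains to choose the bumps.

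**Part (a).** Choose distinct $\gamma_j>0$ such that $D_j$ meets the line $\operatorname{Im}\lambda=-\gamma_j$. Reorder the sets so that $\gamma_j$ increases, and take $\gamma_j<\Gamma_j<\gamma_{j+1}$.

At step $j$, choose $\lambda_*\in D_j$ on this line with $J^-_{\psi_{j-1}}(\lambda_*)\ne0$. For large $\ell$, Lemma 11 gives at least $n_j$ distinct zeros in $D_j\cap\{\operatorname{Im}\lambda>-\Gamma_j\}$. By (19), the norm in (21) is $O(e^{-2(\gamma_j-\Gamma_{j-1})\ell})$. So (21) also holds for large $\ell$. This proves (a).

**Part (b).** Let $\nu=1/(2\beta)$. At step $j$, suppose $\psi_{j-1}$ is supported in $[R_0,R]$. Take $\ell=\ell_j\ge jR$ large, and put
$$\lambda_*=e^\ell-i\gamma,\qquad\gamma=\frac{\nu\ell^2+\ell}{\ell-R}.$$
If $\rho_*=0$, then $\lambda_*$ is already a zero and we add nothing. Otherwise (18) gives
$$\sigma\le Ce^{-2\gamma(\ell-R)}=Ce^{-2\nu\ell^2-2\ell},$$
and Lemma 11 provides a bump that makes $\lambda_*$ a zero. By (19), its norm in (21) is at most $C_j\sigma e^{C_j\ell}$, which tends to $0$ as $\ell\to\infty$.

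Take $\Gamma_j=\max(\Gamma_{j-1},\gamma)+2$, and preserve a zero within distance $1$ of $\lambda_*$. The limit metric then has resonances $\lambda_j$ with $\operatorname{Re}\lambda_j\to\infty$ and $-\operatorname{Im}\lambda_j/\log\operatorname{Re}\lambda_j\to\nu$.

Finally we bound the index. Use $\partial_x^N=e^{Nr}\prod_{l=0}^{N-1}(-\partial_r-l)$, the bounds on $\chi^{(l)}$, and $|\lambda_*|\le2e^\ell$. For $N\ge1$ we get
$$|\partial_x^N\psi_{\ell,c}|\le(CN^2)^N\sigma e^{2N\ell}\le(CN^2)^Ne^{\beta N^2}e^{-2\ell},$$
with $C$ independent of $j$. The last step uses
$$2N\ell-2\nu\ell^2\le\frac{N^2}{2\nu}=\beta N^2 .$$
Summing over the bumps shows that $\psi$, as a function of $x$, has index at most $\beta$. The same then holds for
$$g_x=\tfrac14(1-x^2)^2e^{4\psi/n}g_{\mathbb S^n}$$
in analytic charts on the sphere. This proves (b). ∎

## References

[B] D. Borthwick, *Upper and lower bounds on resonances for manifolds hyperbolic near infinity*, arXiv:0710.3894.

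[CH] X. Chen, A. Hassell, *Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds I*, arXiv:1410.6881.

[CV] F. Cardoso, G. Vodev, *Uniform estimates of the resolvent of the Laplace–Beltrami operator on infinite volume Riemannian manifolds II*, Ann. Henri Poincaré 3 (2002).

[D] K. Datchev, *Resonance free regions for nontrapping manifolds with cusps*, arXiv:1210.7736.

[F] R. Froese, *Asymptotic distribution of resonances in one dimension*, J. Differential Equations 137 (1997).

[G] C. Guillarmou, *Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds*, Duke Math. J. 129 (2005).

[H] R. Hora, *Resolvent estimates on asymptotically hyperbolic spaces*, arXiv:1805.07400.

[J1] M. Jézéquel, *Upper bound on the number of resonances for even asymptotically hyperbolic manifolds with real-analytic ends*, arXiv:2209.06064.

[J2] M. Jézéquel, *Global trace formula for ultra-differentiable Anosov flows*, Comm. Math. Phys. 385 (2021).

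[JS] M. Joshi, A. Sá Barreto, *Inverse scattering on asymptotically hyperbolic manifolds*, Acta Math. 184 (2000).

[Ma] A. Martinez, *Resonance free domains for non globally analytic potentials*, Ann. Henri Poincaré 3 (2002).

[MM] R. Mazzeo, R. Melrose, *Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature*, J. Funct. Anal. 75 (1987).

[MSV] R. Melrose, A. Sá Barreto, A. Vasy, *Analytic continuation and semiclassical resolvent estimates on asymptotically hyperbolic spaces*, arXiv:1103.3507.

[Sh] M. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992).

[SW] A. Sá Barreto, Y. Wang, *High energy resolvent estimates on conformally compact manifolds with variable curvature at infinity*, arXiv:1511.05891.

[SZ] J. Sjöstrand, M. Zworski, *Fractal upper bounds on the density of semiclassical resonances*, Duke Math. J. 137 (2007).

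[V] A. Vasy, *Microlocal analysis of asymptotically hyperbolic spaces and high energy resolvent estimates*, arXiv:1104.1376.

[W1] Y. Wang, *Resolvent and radiation fields on non-trapping asymptotically hyperbolic manifolds*, arXiv:1410.6936.

[W2] Y. Wang, *Distribution of resonances for analytic asymptotically hyperbolic spaces*, J. Spectr. Theory 9 (2019).

[W3] Y. Wang, *Sharp resolvent estimates on non-positively curved asymptotically hyperbolic manifolds*, arXiv:1912.12251.

[Wa] C. Warnick, *On quasinormal modes of asymptotically anti-de Sitter black holes*, Comm. Math. Phys. 333 (2015).

[Z] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, AMS, 2012.
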